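\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathscr F}
\newcommand{\A}{\mathscr A}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\np}{\partial_{\rm np}Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}

\title{\bf Stochastic Representations for All Bounded Solutions to Nonlocal Bellman and Isaacs Equations in Arbitrary Open Sets}
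\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe all bounded viscosity solutions of parabolic Bellman and Isaacs equations with stable-like jumps in a cylinder over an arbitrary open set. Nothing is assumed about the boundary, or about the behavior of the solution near the boundary or the terminal time. Every solution is the value of the exit time game whose payoff is the approximate upper limit of the solution itself. Conversely, the game has a value for arbitrary bounded Borel boundary values. This value solves the equation and is the same on every probability space.
\end{abstract}

\section{Introduction}

A bounded harmonic function in a ball is the expectation of its radial limit at the exit point of Brownian motion, and every bounded Borel function on the sphere produces a harmonic function in this way. The stochastic representation formula therefore describes all bounded solutions \cite{Doob}. For Bellman and Isaacs equations the expectation is replaced by the value of a control problem or a game \cite{FSon,FSou}, and the theory mostly concerns solutions selected by continuous boundary data. Loss of such data is treated by strong comparison theorems, under conditions on the domain and the dynamics \cite{BR}. Extremal solutions of equations with measurable coefficients were recently represented in \cite{CPP}. General bounded solutions and Borel payoffs present further difficulties. For nonlinear equations Fatou's theorem can fail almost everywhere \cite{Wolff}, although it survives on thin sets \cite{FGMS}. The law of the state may be singular \cite{FK}, so Lebesgue null sets cannot be discarded. Finally, the equality of the strong and weak values of a control problem is usually derived from continuity of the data \cite{ENJ}, and can fail without it \cite{YZ}.

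For integro-differential equations, Gong, Mou and \'Swi\k{e}ch \cite{GMS} proved that the continuous solution of a degenerate parabolic Bellman Dirichlet problem is the value function. They assume continuous data, a prox-regular domain, and Brownian noise in the normal direction at the boundary. Games with jumps in the whole space were studied in \cite{BHL,KoSw}, and comparison theorems in smooth domains were obtained in \cite{BCI,BT}. Descriptions of all solutions are known in linear cases. Bogdan, Kulczycki and Kwa\'snicki \cite{BKK} represented the nonnegative harmonic functions of the fractional Laplacian in an arbitrary open set. The fractional heat equation was treated in the whole space in \cite{BPSV} and in Lipschitz sets in \cite{ABR}. The boundary Harnack principle in arbitrary open sets was extended to measurable kernels in \cite{RS}. We know of no description of this kind for a fully nonlinear nonlocal equation.

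Here we give one for Bellman and Isaacs equations whose kernels are comparable to $|y|^{-d-\alpha}$ near the origin, with any $\alpha\in(0,2)$. Fix an open set $O\subset\R^d$ and an exterior datum $\Psi_0$ on $(0,T)\times O^c$. Our main result, contained in Theorems \ref{thm:rep} and \ref{thm:borel}, is the following.
\begin{quote}\it
The bounded viscosity solutions in $(0,T)\times O$ with exterior datum $\Psi_0$ are exactly the values of the exit time games with bounded Borel payoffs that equal $\Psi_0$ almost everywhere on $(0,T)\times O^c$. A solution is represented by every payoff lying between its approximate lower and upper limits.
\end{quote}
Thus a solution is determined by its approximate upper limit, whether or not a true limit exists. If $O=\R^d$, one may use the pointwise upper limit at time $T$. We also obtain a comparison principle in arbitrary open sets. For Bellman equations, we obtain a Fatou theorem and the equality of the strong and weak values for Borel payoffs. The results require nondegenerate jumps and no Brownian part, so they do not contain the theorem of \cite{GMS}. Some such restriction is necessary, since the statement above is false for the heat equation (Remark \ref{rem:heat}).

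The main new ingredient is a density theorem for jump processes with arbitrary predictable kernels: a Borel set that the process avoids just before a predictable time has zero Lebesgue density, backward in time, at the point reached. This converts limits along paths into limits at points, simultaneously for all controls. Its proof uses a covering device from the theory of one-sided maximal functions \cite{Om,KiSa}. The other ingredients adapt known ideas. Feedback controls come from the extremal shift method \cite{KrSu}, and our strategies are modeled on those of S\^{\i}rbu \cite{Sirbu}. The passage to the exit time uses Sudderth's form of Fatou's lemma \cite{Sud}. For Borel payoffs we follow Martin's reduction of stochastic games to Borel determinacy \cite{Ma98,MS}, whose consequences were used for tug-of-war in \cite{PSSW}.

Section \ref{sec:pre} introduces the equation and the game and collects basic estimates. Section \ref{sec:rep} treats regular data first, then general solutions, and then general payoffs. The density theorem is proved in Section \ref{sec:dens}, which is independent of Section \ref{sec:rep}.

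\section{Preliminaries}\label{sec:pre}

\subsection{Setup and Assumptions}

Fix $T>0$, $\alpha\in(0,2)$ and a nonempty open set $O\subset\R^d$, possibly unbounded. Put
\[
Q=(0,T)\times O,\qquad \np=\big((0,T)\times O^c\big)\cup\big(\{T\}\times\R^d\big).
\]
Points of space-time are written $p=(t,x)$. We use the cylinders
\[
C_r(p)=(t-r^\alpha,t)\times B_r(x),\qquad S_r(p)=(t-r^\alpha,t+r^\alpha)\times B_r(x).
\]
The sets $S_r(p)$ are the balls of the metric $\max\{|t-t'|^{1/2},|x-x'|^{\alpha/2}\}$, for which Lebesgue measure is doubling.

The control sets $\U$ of the minimizer and $\V$ of the maximizer are Polish spaces. Let $\nu$ be a $\sigma$-finite measure on a Polish space $Z$, which is split into Borel sets $Z_0,Z_1$ with $\nu(Z_1)<\infty$. A \emph{reference probability space} $\mu$ is a filtered probability space satisfying the usual conditions, together with an $(\F_s)$-Poisson random measure $N$ of intensity $ds\,\nu(dz)$. The filtration may be larger than that of $N$. Given $p=(t,x)$ and predictable controls $u_s,v_s$, the state $Y_s=(s,X_s)$, $s\in[t,T]$, solves
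\begin{equation}\label{eq:sde}
dX_s=b\,ds+\int_{Z_0}\gamma\,\widetilde N(ds,dz)+\int_{Z_1}\gamma\,N(ds,dz),\qquad X_t=x,
\end{equation}
where $b=b(Y_s,u_s,v_s)$ and $\gamma=\gamma(Y_{s-},u_s,v_s,z)$. The running cost is $\Gamma(p,u,v)$. We write $\Gamma_s=\Gamma(Y_s,u_s,v_s)$.

\begin{assumption}\label{ass}
The coefficients are Borel, and there are constants $0<\lambda\le\Lambda$ such that the following hold.
\begin{itemize}
\item[(i)] The functions $b$, $\Gamma$ and $\int_{Z_0}|\gamma|^2d\nu$ are bounded. The cost $\Gamma$ is uniformly continuous in $p$, uniformly in $(u,v)$, and
\[
|b(p,u,v)-b(q,u,v)|^2+\int_Z|\gamma(p,u,v,z)-\gamma(q,u,v,z)|^2\nu(dz)\le\Lambda|p-q|^2 .
\]
\item[(ii)] The images of $\nu|_{Z_0}$ and $\nu|_{Z_1}$ under $\gamma(p,u,v,\cdot)$ are symmetric. On $\R^d\setminus\{0\}$ their sum has a density $K(p,u,v,y)$ with
\[
\lambda\one_{\{|y|\le1\}}\le |y|^{d+\alpha}K(p,u,v,y)\le\Lambda .
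\]
If $\alpha<1$, then $b=0$.
\item[(iii)] For $\varphi\in C_b^\infty$, the quantities $\Gamma(p,u,v)$ and
\[
\A^{uv}\varphi(p):=\partial_t\varphi+b\cdot D_x\varphi+\frac12\int\big(\varphi(t,x+y)+\varphi(t,x-y)-2\varphi(p)\big)K(p,u,v,y)\,dy
\]
are continuous in $(u,v)$.
\end{itemize}
\end{assumption}

This assumption is in force throughout. It covers every countable family $K_{uv}(y)$ in the class $\mathcal L_0$ of \cite{CS}, and hence the Pucci operators. For these, take $z=(y,r)\in\R^d\times(0,\Lambda)$, $\nu(dz)=|y|^{-d-\alpha}dy\,dr$, $Z_0=\{|y|\le1\}$ and $\gamma=y\one_{\{r<|y|^{d+\alpha}K_{uv}(y)\}}$.

We study the Isaacs equation
\begin{equation}\label{eq:isaacs}
H[W](p):=\inf_{u\in\U}\sup_{v\in\V}\big(\A^{uv}W(p)+\Gamma(p,u,v)\big)=0 .
\end{equation}
It is a Bellman equation when $\V$ is a single point.

\begin{definition}
Let $G=(t_1,t_2)\times O'$ be open, and let $W$ be bounded and Borel on $(t_1,t_2)\times\R^d$. We call $W$ a \emph{supersolution} in $G$ if it is lower semicontinuous in $G$ and $H[\varphi](p)\le0$ whenever $p\in G$, $\varphi\le W$, $\varphi(p)=W(p)$, and $\varphi$ is $C^2$ in some neighborhood of $p$ and equal to $W$ outside it. \emph{Subsolutions} are upper semicontinuous in $G$ and are defined by reversing both inequalities. A \emph{solution} is both.
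\end{definition}

An \emph{exterior datum} is a bounded Borel function $\Psi_0$ on $(0,T)\times O^c$ such that $t\mapsto\Psi_0(t,\cdot)$ is continuous into $L^1_{\rm loc}(O^c)$. This continuity keeps the nonlocal term in \eqref{eq:isaacs} continuous in time. A function on $(0,T)\times\R^d$ \emph{has exterior datum} $\Psi_0$ if it equals $\Psi_0$ on $(0,T)\times O^c$. This places no restriction on its limits from inside $Q$.

A Borel set $E\subset\R^{1+d}$ has \emph{backward density zero} at $p$ if $|E\cap C_r(p)|/|C_r(p)|\to0$ as $r\to0$. For $W$ bounded and Borel on $(0,T)\times\R^d$ and $p\in(0,T]\times\R^d$, the approximate upper and lower limits are
\[
\overline W(p)=\inf\big\{a:\ \{W>a\}\text{ has backward density zero at }p\big\},\qquad \underline W=-\overline{(-W)} .
\]
They are Borel, $\underline W\le\overline W$, and both equal $W$ almost everywhere by Lebesgue's theorem.

For a bounded Borel payoff $\Psi$ on $\np$, let
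\[
\tau=\inf\{s\ge t:\ Y_s\notin Q\},\qquad J=\E\Big(\int_t^\tau\Gamma_s\,ds+\Psi(Y_\tau)\Big).
\]
A \emph{strategy} of the minimizer consists of stopping rules $t=\theta_0\le\theta_1\le\cdots$ on the space of c\`adl\`ag paths and countably valued maps $\xi_i$ into $\U$, where $\xi_i$ depends only on the path up to $\theta_i$. All these maps are universally measurable. The control is $\xi_i(X)$ on $(\theta_i,\theta_{i+1}]$, and a fixed element after $\sup_i\theta_i$. A strategy of the maximizer is defined in the same way, except that the values of $\xi_i$ are Borel maps $\U\to\V$, which are applied to the current control $u_s$. Against a predictable control or another strategy, \eqref{eq:sde} is solved uniquely on the successive intervals. Define
\[
V_\Psi^+(p)=\inf_{\text{strategies of min}}\ \sup_{\mu,\,v}J,\qquad
V_\Psi^-(p)=\sup_{\text{strategies of max}}\ \inf_{\mu,\,u}J .
\]
Playing two strategies against each other shows that $V^-_\Psi\le V^+_\Psi$. When they agree, we denote the \emph{value} by $V_\Psi$.

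\subsection{Preliminary Estimates}

We use the following standard facts for arbitrary controls. For $\varphi\in C_b^2$, the process $\varphi(Y_s)-\int_t^s\A^{u_rv_r}\varphi(Y_r)\,dr$ is a martingale. Hence, for stopping times $\sigma\le\theta\le\sigma+h$,
\begin{equation}\label{eq:moment}
\E\big(|Y_\theta-Y_\sigma|^2\wedge1\,\big|\,\F_\sigma\big)\le Ch .
\end{equation}
The process $Y$ is quasi-left-continuous: $Y_{\tau_n}\to Y_{\tau_\infty}$ almost surely if the stopping times $\tau_n$ increase to $\tau_\infty$. For Borel $f\ge0$ we have the compensation formula
\begin{equation}\label{eq:comp}
\E\sum_{\sigma<s\le\theta,\ X_s\ne X_{s-}}f(Y_s)=\E\int_\sigma^\theta\!\!\int f(s,X_s+y)K(Y_s,u_s,v_s,y)\,dy\,ds .
\end{equation}
In particular, almost surely no jump lands in a given null subset of $\R^{1+d}$. Finally, Taylor's formula and Assumption \ref{ass}(i) show that $\A^{uv}\varphi$ is bounded and Lipschitz, with constants at most $C\|\varphi\|_{C^3}$.

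We need the interior H\"older estimate of Schwab and Silvestre \cite{SS}.

\begin{theorem}\label{thm:holder}
There are $\beta,C>0$ such that every solution $W$ in $S_r(p)$, $r\le1$, satisfies
\[
|W(q)-W(p)|\le C\kappa^\beta\big(\|W\|_\infty+\|\Gamma\|_\infty\big),\qquad q\in S_{\kappa r}(p),\quad 0<\kappa<1 .
\]
\end{theorem}

The estimate in \cite{SS} concerns the two extremal inequalities with a bounded right-hand side. Cutting off $W$ and adding $\lambda|y|^{-d-\alpha}\one_{\{|y|>1\}}$ to the kernels reduces our case to that one.

Let $G=(t_1,t_2)\times O'$ be bounded. A \emph{tail} for $G$ is a bounded Borel function $R$ on $[t_1,t_2]\times\R^d$ that vanishes for $x$ in a neighborhood of $\overline{O'}$ and is continuous in $t$ with values in $L^1_{\rm loc}(\R^d)$.

\begin{lemma}\label{lem:tail}
If $R$ is a tail for $G$, then $\Gamma+\A^{uv}R$ satisfies on $G$ the conditions imposed on $\Gamma$ in Assumption \ref{ass}.
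\end{lemma}

\begin{proof}
The curve $t\mapsto R(t,\cdot)$ is continuous in $L^1((1+|y|)^{-d-\alpha}dy)$. By truncation and mollification, it is a uniform limit in this space of smooth compactly supported functions $R_n$ that vanish in a fixed neighborhood of $\overline{O'}$. The upper bound on $K$ gives $\A^{uv}R_n\to\A^{uv}R$ uniformly on $G\times\U\times\V$.
\end{proof}

We exhaust $Q$ by the cylinders
\[
D_k=(1/k,\,T-1/k)\times O_k,\qquad O_k=\{x:\ \dist(x,F_k)>1/k\},\qquad F_k=O^c\cup\{|x|\ge k\}.
\]
They satisfy $D_k\Subset D_{k+1}$.

\section{Representation Formulas and Existence of the Value}\label{sec:rep}

\subsection{Regular Data}

Let $G=(t_1,t_2)\times O'$ be a bounded open cylinder, let $\Sigma=[t_1,t_2]\times\R^d$, and let $D\Subset G$ be open. A \emph{feedback} of the minimizer on $D$ is a step size $h>0$ and a finitely valued Borel map $\mathbf u:D\to\U$. To use it from a stopping time $\sigma$ means to apply the control $\mathbf u(Y_{\sigma+lh})$ on $(\sigma+lh,\sigma+(l+1)h]$, $l=0,1,\dots$, until $\sigma_D=\inf\{s\ge\sigma:Y_s\notin D\}$. A feedback of the maximizer has Borel maps $\U\to\V$ as values.

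\begin{proposition}\label{prop:local}
Let $W$ be a supersolution in $G$ that is bounded and lower semicontinuous on $\Sigma$. Let $\phi\le W$ be bounded and uniformly continuous on $\Sigma$, and let $\eta>0$. Then the minimizer has a feedback on $D$ with the following property. On any event of $\F_\sigma$ on which $Y_\sigma\in D$ and the feedback is used from $\sigma$,
\begin{equation}\label{eq:local}
\E\Big(\int_\sigma^\theta\Gamma_s\,ds+\phi(Y_\theta)\,\Big|\,\F_\sigma\Big)\le W(Y_\sigma)+\eta
\end{equation}
for every control of the maximizer and every stopping time $\theta\in[\sigma,\sigma_D]$.

If instead $W$ is an upper semicontinuous subsolution and $\phi\ge W$, the maximizer has a feedback for which the left side of \eqref{eq:local} is at least $W(Y_\sigma)-\eta$.
\end{proposition}

\begin{proof}
Let $L=2\Lambda+2\sqrt\Lambda$. For $p=(t,x)\in\Sigma$ put
\[
\Phi(p,q)=\varepsilon^{-1}e^{-Lt}|p-q|^2,\qquad W_\varepsilon(p)=\min_{q\in\Sigma}\big(W(q)+\Phi(p,q)\big).
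\]
The function $W_\varepsilon$ is bounded and Lipschitz, and minimizers satisfy $|p-q|\le C\sqrt\varepsilon$. Fix $\varepsilon$ so small that $\phi-\eta\le W_\varepsilon\le W$ and that, for $p\in\overline D$, the minimizers $q$ stay in a compact subset of $G$ and satisfy $|\Gamma(p,u,v)-\Gamma(q,u,v)|\le\eta$.

\emph{Step 1: test functions.} Fix $p\in\overline D$ and a minimizer $q=(s,y)$. Let $c=e^{-Lt}/\varepsilon$ and $\xi=2c(x-y)$. For $a,a'\in\R^d$ put
\[
\Delta(a)=W_\varepsilon(t,x+a)-W_\varepsilon(p)-\xi\cdot a,\qquad
\Delta'(a')=W(s,y+a')-W(q)-\xi\cdot a' .
\]
The definition of $W_\varepsilon$ gives
\begin{equation}\label{eq:incr}
\Delta(a)\le\Delta'(a')+c|a-a'|^2,\qquad \Delta(a)\le c|a|^2,\qquad \Delta'(a')\ge-c|a'|^2 .
\end{equation}

Let $\kappa,\delta>0$ be small. Let $\varphi$ equal $W_\varepsilon(p)-\Phi(p,\cdot)$ in the Euclidean ball of radius $\kappa$ about $q$, and equal $W$ elsewhere. It touches $W$ from below at $q$, so $H[\varphi](q)\le0$. Choose $W_{\varepsilon,\delta}\in C_b^\infty$ with $W_\varepsilon\le W_{\varepsilon,\delta}\le W_\varepsilon+\delta$ on $\Sigma$. Let $\chi$ be a smooth cutoff with values in $[0,1]$, supported in the ball of radius $\kappa$ about $p$ and equal to one in the ball of radius $\kappa/2$. Put
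\[
\psi_p=\chi\,\big(W(q)+\Phi(\cdot,q)\big)+(1-\chi)W_{\varepsilon,\delta}.
\]
Then $\psi_p\ge W_\varepsilon$ with equality at $p$, and $\|\psi_p\|_{C^3}$ is bounded independently of $p$.

Let $\Delta_\kappa$ and $\Delta'_\kappa$ be defined like $\Delta$ and $\Delta'$, with $\psi_p$ and $\varphi$ in place of $W_\varepsilon$ and $W$. We have
\[
\Delta_\kappa(a)-\Delta'_\kappa(a')\le2c|a-a'|^2+3c|a|^2\one_{\{|a|<\kappa\}}+3c|a'|^2\one_{\{|a'|<\kappa\}}+\delta\one_{\{|a|\ge\kappa/2\}} .
\]
If $|a|,|a'|\ge\kappa$, this follows from the first inequality in \eqref{eq:incr}. Otherwise it follows from the other two. Apply it to $(a,a')=\pm(\gamma(p,u,v,z),\gamma(q,u,v,z))$, average over the sign, and integrate against $\nu$. Both spatial gradients equal $\xi$, and $\partial_t\psi_p(p)-\partial_t\varphi(q)=-L\Phi(p,q)$. Therefore
\[
\A^{uv}\psi_p(p)-\A^{uv}\varphi(q)\le(-L+2\sqrt\Lambda+2\Lambda)\Phi(p,q)+C\varepsilon^{-1}\kappa^{2-\alpha}+C\delta\kappa^{-\alpha}.
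\]
The first term vanishes. Choosing $\kappa$ and then $\delta$ small, independently of $p$, we get $H[\psi_p](p)\le2\eta$. Hence there is $u(p)\in\U$ with
\begin{equation}\label{eq:choice}
\A^{u(p)v}\psi_p(p)+\Gamma(p,u(p),v)\le3\eta\qquad\text{for all }v\in\V .
\end{equation}

\emph{Step 2: the feedback.} Take a finite $h^2$-net in $\overline D$, and let $\mathbf u$ be the value $u(p)$ at the first nearest point $p$ of the net. Put $s_l=(\sigma+lh)\wedge\theta$. On $\{s_l<\theta\}$ let $p$ be the net point assigned to $Y_{s_l}$. Dynkin's formula for $\psi_p$, together with \eqref{eq:moment} and \eqref{eq:choice}, gives
\[
\E\Big(\int_{s_l}^{s_{l+1}}\Gamma_s\,ds+W_\varepsilon(Y_{s_{l+1}})\,\Big|\,\F_{s_l}\Big)
\le\psi_p(Y_{s_l})+h(3\eta+o(1))\le W_\varepsilon(Y_{s_l})+h(3\eta+o(1)),
\]
uniformly as $h\to0$. Summing over at most $T/h+1$ steps and using $\phi-\eta\le W_\varepsilon\le W$ proves \eqref{eq:local}, after renaming $\eta$.

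For a subsolution, Step 1 with a sup-convolution gives $H[\psi_p](p)\ge-2\eta$. To each $u$ assign the first $v$ in a fixed dense sequence of $\V$ with $\A^{uv}\psi_p(p)+\Gamma(p,u,v)>-3\eta$. By Assumption \ref{ass}(iii) this defines a Borel map $\U\to\V$. Step 2 is unchanged apart from signs.
\end{proof}

\begin{corollary}\label{cor:local}
Proposition \ref{prop:local} holds with $\phi=W$ for a supersolution or subsolution of the form $W=W_0+R$, where $W_0$ is bounded and uniformly continuous on $\Sigma$ and $R$ is a tail for $G$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:tail}, we may apply the proposition to $W_0$ with the running cost $\Gamma+\A^{uv}R$. By \eqref{eq:comp}, $R(Y_\theta)$ and $\int_\sigma^\theta\A^{u_sv_s}R(Y_s)\,ds$ have the same conditional expectation.
\end{proof}

\begin{proposition}\label{prop:exist}
Let $\phi$ be the sum of a $C_b^\infty$ function and a tail for $D_k$. There is a solution $W_k^\phi$ in $D_k$ such that $W_k^\phi-\phi$ is continuous on $(1/k,T-1/k]\times\R^d$ and vanishes outside $D_k$. Moreover:
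\begin{itemize}
\item[(i)] if $\phi\le\phi'+\delta$ with $\delta\ge0$, then $W_k^\phi\le W_k^{\phi'}+\delta$;
\item[(ii)] if $|\phi|\le m$, where $m(t,x)=m_0+\|\Gamma\|_\infty(T-t)$, then $|W_k^\phi|\le m$.
\end{itemize}
\end{proposition}

\begin{proof}
For existence we move the tail into the running cost, so that $\phi$ is smooth. For $z\in F_k$ and small $\vartheta>0$, put $\psi_z(x)=\min\{(|x-z|-1/k)^+,1\}^\vartheta$. Suppose that $r=|x-z|-1/k$ is positive and small. For $|y|<r/2$, the second differences of $\psi_z$ at $x$ are at most $C\vartheta r^{\vartheta-2}|y|^2$. For $|y|\ge r/2$,
\[
\psi_z(x+y)-\psi_z(x)\le r^\vartheta\big((1+|y|/r)^\vartheta-1\big)-r^\vartheta\one_{B_{1/k}(z)}(x+y).
\]
The set $B_{1/k}(z)\cap B_{3r}(x)$ contains a ball of radius $r$, and the drift contributes at most $C\vartheta r^{\vartheta-\alpha}$. Thus $\A^{uv}\psi_z\le(C\vartheta-c)r^{\vartheta-\alpha}\le-c/2$ for small $\vartheta$.

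Put $C_1=\sup|\A^{uv}\phi+\Gamma|$ and $w=\min\{C_1(T-1/k-t),\,C_2\inf_{z\in F_k}\psi_z\}$. If $C_2$ is large, then at every point of $D_k$ the function $w$ is touched from above by a function that is smooth near that point and satisfies $\A^{uv}(\cdot)\le-C_1$ there. Hence $\phi+w$ is a supersolution and $\phi-w$ is a subsolution. Perron's construction (see \cite{BCI,Mou}) gives a function between them whose upper semicontinuous envelope $W_1$ is a subsolution and whose lower semicontinuous envelope $W_2$ is a supersolution.

Let $p\in D\Subset D_k$. Apply Proposition \ref{prop:local} to $W_2\ge\phi-w$ and to $W_1\le\phi+w$, and play the two feedbacks against each other. This yields
\[
W_1(p)-W_2(p)\le2\,\E\,w(Y_{\sigma_D})+2\eta .
\]
The right side tends to zero as $D\uparrow D_k$ and $\eta\to0$. So $W_1=W_2$ is the required solution.

The same play, based on Corollary \ref{cor:local} in a cylinder with a slightly later initial time, proves (i). For (ii), use either feedback against a constant control and note that $\int_t^\theta|\Gamma_s|\,ds+m(Y_\theta)\le m(p)$.
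\end{proof}

\subsection{General Solutions}

Let $\tau_n$ be the exit time from $D_n$. Quasi-left-continuity gives $\tau_n\uparrow\tau$ almost surely. On the event
\[
\Omega_c=\{\tau_n<\tau\text{ for all }n\}
\]
the process reaches $\np$ continuously. Off $\Omega_c$ it leaves $Q$ by a jump, before time $T$.

Let $W$ be bounded and Borel. Theorem \ref{thm:dens}, applied to the sets $\{W>a\}$ and $\{W<a\}$ with $a$ rational, shows that
\begin{equation}\label{eq:trace}
\liminf_{s\uparrow\tau}W(Y_s)\le\underline W(Y_\tau)\le\overline W(Y_\tau)\le\limsup_{s\uparrow\tau}W(Y_s)\qquad\text{a.s. on }\Omega_c .
\end{equation}
Since jumps avoid null sets,
\begin{equation}\label{eq:jumptrace}
\underline W(Y_\tau)=\overline W(Y_\tau)=W(Y_\tau)\qquad\text{a.s. off }\Omega_c .
\end{equation}

\begin{theorem}\label{thm:rep}
Let $W$ be bounded, continuous in $Q$, and have an exterior datum. If $W$ is a supersolution in $Q$, then $V^+_{\overline W}\le W$. If it is a subsolution, then $V^-_{\underline W}\ge W$. Consequently, if $W$ is a solution, then
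\[
W=V^+_\Psi=V^-_\Psi\quad\text{in }Q
\]
for every Borel payoff with $\underline W\le\Psi\le\overline W$ on $\np$.
\end{theorem}

\begin{proof}
Let $W$ be a supersolution, $p=(t,x)\in Q$ and $\varepsilon>0$. Multiplying $W$ by a spatial cutoff shows that Corollary \ref{cor:local} applies with $G=D_{n+1}$ and $D=D_n$. Put $\tau_0=t$. Between $\tau_{n-1}$ and $\tau_n$, let the minimizer use the resulting feedback with $\eta=\varepsilon2^{-n}$. This defines a strategy.

Fix any reference probability space and any control of the maximizer. Let $M_s=W(Y_s)+\int_t^s\Gamma_r\,dr$. Adding the inequalities \eqref{eq:local} gives
\begin{equation}\label{eq:stopped}
\E M_\theta\le W(p)+\varepsilon
\end{equation}
for every stopping time $\theta$ with $\theta\le\tau_l$ for some $l$.

Put $\xi=\limsup_{s\uparrow\tau}M_s$ on $\Omega_c$ and $\xi=M_\tau$ off $\Omega_c$. This variable is bounded and measurable with respect to $\bigvee_n\F_{\tau_n}$. Hence $\xi_n=\E(\xi\,|\,\F_{\tau_n})\to\xi$ almost surely. For $l\ge n$ let
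\[
\theta_{n,l}=\tau_l\wedge\inf\{s\ge\tau_n:\ M_s\ge\xi_n-\varepsilon\}.
\]
The process $M$ is right-continuous before $\tau$. On $\{|\xi_n-\xi|<\varepsilon\}$ we therefore have $M_{\theta_{n,l}}\ge\xi-2\varepsilon$ for all large $l$. Let $l\to\infty$ and then $n\to\infty$ in \eqref{eq:stopped}. We obtain $\E\xi\le W(p)+3\varepsilon$.

By \eqref{eq:trace} and \eqref{eq:jumptrace}, $\int_t^\tau\Gamma_s\,ds+\overline W(Y_\tau)\le\xi$ almost surely. Thus $V^+_{\overline W}(p)\le W(p)$. The argument for subsolutions is symmetric. For a solution we conclude that
\[
W\le V^-_{\underline W}\le V^-_\Psi\le V^+_\Psi\le V^+_{\overline W}\le W .\qedhere
\]
\end{proof}

In the next result, only the \emph{lower} limit of the subsolution is compared with the \emph{upper} limit of the supersolution.

\begin{corollary}\label{cor:comparison}
Let $W_1$ be a subsolution and $W_2$ a supersolution, both bounded and continuous in $Q$, with exterior data $\Psi_1\le\Psi_2$. Suppose that $\underline{W_1}\le\overline{W_2}$ at every $(t,x)\in\np$ such that $O^c$ has Lebesgue density zero at $x$. Then $W_1\le W_2$ in $Q$.
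\end{corollary}

\begin{proof}
Playing the strategies of Theorem \ref{thm:rep} against each other gives
\[
W_1(p)-W_2(p)\le\E\big(\underline{W_1}-\overline{W_2}\big)(Y_\tau)+6\varepsilon .
\]
Off $\Omega_c$ the integrand is nonpositive by \eqref{eq:jumptrace}. On $\Omega_c$, Theorem \ref{thm:dens} with $E=\R\times O^c$ shows that $O^c$ has density zero at $X_\tau$, so the hypothesis applies.
\end{proof}

\begin{corollary}\label{cor:cauchy}
If $O=\R^d$, every bounded solution $W$ equals $V_\Psi$ with $\Psi(T,x)=\limsup_{t\uparrow T}W(t,x)$. In particular, $W$ is determined by this function.
\end{corollary}

\begin{proof}
Let $r^\alpha=T-t$ be small. By Theorem \ref{thm:holder}, $|W-W(t,x)|\le C\kappa^\beta$ on $S_{\kappa r}(t,x)$. This set fills a proportion of $C_{2^{1/\alpha}r}(T,x)$ that does not depend on $r$. Hence every limit point of $W(t,x)$ as $t\uparrow T$ lies between $\underline W(T,x)$ and $\overline W(T,x)$.
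\end{proof}

\subsection{General Payoffs}

We use Martin's theorem \cite{Ma75} in the form of \cite[Theorem 20.5]{Kec}. In an infinite game of perfect information with moves in an arbitrary discrete set, one of the players has a winning strategy whenever the winning condition is Borel. The following lemma is the argument of \cite{Ma98,MS}, written for monotone operators.

Let $I$ be countable, let $(m_j)_{j\in I}$ be a bounded family of nonnegative numbers, and let $\mathsf H=\prod_j[-m_j,m_j]$. Let $\mathcal T_j:\mathsf H\to[-m_j,m_j]$ satisfy
\begin{equation}\label{eq:mono}
h\le h'+\delta\quad\Longrightarrow\quad\mathcal T_jh\le\mathcal T_jh'+\delta\qquad(\delta\ge0).
\end{equation}
A \emph{labeling} $c$ assigns to each finite sequence $\mathbf j=(j_0,\dots,j_n)$ a number $c(\mathbf j)\in[-m_{j_n},m_{j_n}]$. We write $c(\mathbf j,\cdot)\in\mathsf H$ for the labels of its successors.

\begin{lemma}\label{lem:martin}
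Let $g$ be Borel on $I^{\mathbb N}$ with $|g|\le\inf_jm_j$, and let $\varepsilon>0$. There are labelings $c^\pm$ such that $c^+(j)\le c^-(j)+\varepsilon$ for all $j\in I$,
\[
\mathcal T_{j_n}c^+(\mathbf j,\cdot)\le c^+(\mathbf j)+\varepsilon2^{-n},\qquad \mathcal T_{j_n}c^-(\mathbf j,\cdot)\ge c^-(\mathbf j),
\]
and $\limsup_nc^-(j_0,\dots,j_n)\le g(j_0,j_1,\dots)\le\limsup_nc^+(j_0,\dots,j_n)$ along every sequence.
\end{lemma}

\begin{proof}
Fix $j_0$. For $c_0\in[-m_{j_0},m_{j_0}]$ consider the following game. In round $n$, Player I chooses $h\in\mathsf H$ with $\mathcal T_{j_n}h\ge c_n$, and loses if there is no such move. Player II chooses $j_{n+1}$, and we set $c_{n+1}=h_{j_{n+1}}$. Player I wins an infinite play if $\limsup c_n\le g$. The game is determined. Whenever $c_n=-m_{j_n}$, Player I wins by playing $h=-m$ from then on.

Let $c_*$ be the supremum of the numbers $c_0$ for which I wins. A winning strategy of I for some $c_0>c_*-\varepsilon/2$ defines $c^-$ directly.

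To define $c^+$, we may declare a sequence \emph{free}. This means that it and all its extensions receive their maximal labels. The required inequalities then hold along these extensions. If $c_*+\varepsilon/2\ge m_{j_0}$, declare $(j_0)$ free. Otherwise put $c^+(j_0)=c_0=c_*+\varepsilon/2$ and fix a winning strategy of II.

To each sequence $\mathbf j=(j_0,\dots,j_n)$ that is not free, we attach inductively a position that is consistent with this strategy and has $c_n=c^+(\mathbf j)$. At that position, let $\mathsf H_i$ be the set of legal moves to which II answers $i$. Put $w_i=\inf\{h_i:h\in\mathsf H_i\}$, with $w_i=m_i$ if $\mathsf H_i$ is empty.

We claim that $\mathcal T_{j_n}w\le c_n$. Otherwise, by \eqref{eq:mono}, the move $h=\max\{w-\delta,-m\}$ is legal for a small $\delta>0$. If II answers it with $i$, then $h_i\ge w_i$, which forces $h_i=-m_i$. Player I then wins, a contradiction.

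If $\mathsf H_i$ is empty, declare $(\mathbf j,i)$ free. Otherwise choose $h\in\mathsf H_i$ with $h_i\le w_i+\varepsilon2^{-n}$, extend the position by $h$ and $i$, and put $c^+(\mathbf j,i)=h_i$. The claim and \eqref{eq:mono} give the inequality for $\mathcal T_{j_n}c^+$. An infinite sequence with no free initial segment is a play won by II, so $\limsup c^+>g$ along it.
\end{proof}

\begin{theorem}\label{thm:borel}
Let $\Psi_0$ be an exterior datum. Let $\Psi$ be any bounded Borel function on $\np$ that equals $\Psi_0$ almost everywhere on $(0,T)\times O^c$. Then $V^+_\Psi=V^-_\Psi$ in $Q$, and the value, extended by $\Psi_0$, is a solution in $Q$.
\end{theorem}

\begin{proof}
Fix $\varepsilon>0$ and put $m(t,x)=\max\{\sup|\Psi|,\sup|\Psi_0|\}+\|\Gamma\|_\infty(T-t)$.

\emph{Step 1: a countable model.} By Theorem \ref{thm:holder}, there are a locally finite smooth partition of unity $(\chi_j)_{j\in I}$ on $Q$, with nonempty compact supports $\Sigma_j$, and integers $k_j\ge1$ with the following properties:
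\begin{itemize}
\item $\Sigma_j\subset D_{k_j}$ and $\operatorname{diam}\Sigma_j\le1/k_j$;
\item every solution in $D_{k_j}$ that is bounded in absolute value by $m$ oscillates by at most $\varepsilon2^{-k_j}$ on $\Sigma_j$.
\end{itemize}
Let $q_j$ be a point at which $m$ attains its minimum over $\Sigma_j$, and let $m_j=m(q_j)$. For $h\in\mathsf H$, let $\phi_h=\sum_jh_j\chi_j$ in $Q$ and $\phi_h=\Psi_0$ on $(0,T)\times O^c$. Then $|\phi_h|\le m$, and Proposition \ref{prop:exist} applies to $\phi_h$. Write $W_k^h=W_k^{\phi_h}$ and define
\[
\mathcal T_jh=W^h_{k_j}(q_j).
\]
By that proposition, $|\mathcal T_jh|\le m_j$ and \eqref{eq:mono} holds. Let $g(j_0,j_1,\dots)=\Psi(\lim_nq_{j_n})$ if this limit exists and lies in $\np$, and let $g=0$ otherwise. Take $c^\pm$ from Lemma \ref{lem:martin} and put $h^\pm=(c^\pm(j))_{j\in I}$.

\emph{Step 2: a strategy.} Suppose that the state lies in $\Sigma_{j_0}$ at a stopping time $\sigma_0$. We define stages recursively. Stage $n$ begins at a time $\sigma_n$ with a sequence $\mathbf j=(j_0,\dots,j_n)$ such that $Y_{\sigma_n}\in\Sigma_{j_n}$ and $k_{j_0}<\dots<k_{j_n}$.

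Put $k=k_{j_n}$ and $h=c^+(\mathbf j,\cdot)$. Only finitely many $j$ have $k_j\le k$. Choose an open set $D\Subset D_k$ containing their supports. Take $D$ so large that $|W_k^h-\phi_h|\le\varepsilon2^{-n}$ outside $D$ at all times from the earliest time in $\Sigma_{j_n}$ up to $T-1/k$. The minimizer uses the feedback of Corollary \ref{cor:local} for $W_k^h$, with $\eta=\varepsilon2^{-n}$, until the exit time $\sigma_{n+1}$ from $D$. Since $k>n$, this gives
\begin{align}
\E\Big(\int_{\sigma_n}^{\sigma_{n+1}}\Gamma_s\,ds+\phi_h(Y_{\sigma_{n+1}})\,\Big|\,\F_{\sigma_n}\Big)
&\le W_k^h(Y_{\sigma_n})+2\varepsilon2^{-n}\notag\\
&\le\mathcal T_{j_n}h+3\varepsilon2^{-n}\le c^+(\mathbf j)+4\varepsilon2^{-n}.\label{eq:stage}
\end{align}

If $Y_{\sigma_{n+1}}\notin Q$, the game has ended by a jump, and $\phi_h(Y_{\sigma_{n+1}})=\Psi(Y_\tau)$ almost surely. Otherwise let $j_{n+1}$ be the first index minimizing $h_j$ among those with $\chi_j(Y_{\sigma_{n+1}})>0$. Then
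\[
c^+(\mathbf j,j_{n+1})\le\phi_h(Y_{\sigma_{n+1}}),
\]
and $k_{j_{n+1}}>k$ by the choice of $D$. This completes the recursion.

Let $M_n=\int_{\sigma_0}^{\sigma_n}\Gamma_s\,ds+c^+(j_0,\dots,j_n)$ while the game continues, and let $M_n$ be the realized cost once it has ended. By \eqref{eq:stage}, $M_n+8\varepsilon2^{-n}$ is a bounded supermartingale. So $M_n$ converges almost surely.

If there are infinitely many stages, then $Y_{\sigma_n}\to Y_{\sigma_\infty}$, where $\sigma_\infty=\lim\sigma_n$. The indices $j_n$ are distinct and the partition is locally finite, so this point is not in $Q$. Hence $\sigma_\infty=\tau$ and $q_{j_n}\to Y_\tau$. Lemma \ref{lem:martin} gives $\Psi(Y_\tau)\le\lim_nc^+(j_0,\dots,j_n)$. In all cases the realized cost is at most $\lim M_n$, and therefore
\begin{equation}\label{eq:guarantee}
\E\Big(\int_{\sigma_0}^\tau\Gamma_s\,ds+\Psi(Y_\tau)\,\Big|\,\F_{\sigma_0}\Big)\le c^+(j_0)+8\varepsilon .
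\end{equation}

\emph{Step 3: conclusion.} Starting from $p\in Q$, choose $j_0$ to minimize $c^+(j)$ among the indices with $\chi_j(p)>0$. Then \eqref{eq:guarantee} gives $V_\Psi^+(p)\le\phi_{h^+}(p)+8\varepsilon$. If $p\in D_k$, we may instead begin with one additional stage based on $W_k^{h^+}$, at a further cost of $2\varepsilon$. The maximizer proceeds symmetrically with $c^-$, choosing maximizing indices. Thus, for every $k$,
\[
W_k^{h^-}-10\varepsilon\le V^-_\Psi\le V^+_\Psi\le W_k^{h^+}+10\varepsilon\qquad\text{in }(1/k,T-1/k)\times O .
\]
Since $h^+\le h^-+\varepsilon$, we have $W_k^{h^+}\le W_k^{h^-}+\varepsilon$. Letting $\varepsilon\to0$ shows that $V^+_\Psi=V^-_\Psi$. It also shows that the value, extended by $\Psi_0$, is a uniform limit on $(1/k,T-1/k)\times\R^d$ of solutions in $D_k$. By Lemma \ref{lem:tail} and the stability of viscosity solutions under uniform convergence, it is a solution in every $D_k$, and hence in $Q$.
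\end{proof}

Theorems \ref{thm:rep} and \ref{thm:borel} together give the description of all bounded solutions stated in the Introduction. For control problems they have two further consequences.

\begin{corollary}
Suppose that $\V$ is a single point.
\begin{itemize}
\item[(i)] For $\Psi$ as in Theorem \ref{thm:borel}, the infimum of $J$ over predictable controls is the same on every reference probability space, including the one generated by $N$.
\item[(ii)] Let $W$ be a bounded solution with an exterior datum. For every starting point and every control, $\underline W(Y_\tau)=\overline W(Y_\tau)$ almost surely.
\end{itemize}
\end{corollary}

\begin{proof}
On each space the infimum lies between $V^-_\Psi$ and $V^+_\Psi$, which proves (i). For (ii), the maximizer has nothing to choose, so the subsolution part of Corollary \ref{cor:local} holds with $\eta=0$. Hence $W(Y_s)+\int_t^s\Gamma_r\,dr$, stopped at $\tau_n$, is a submartingale bounded uniformly in $n$. By the upcrossing inequality, $W(Y_s)$ converges as $s\uparrow\tau$ on $\Omega_c$. Now apply \eqref{eq:trace} and \eqref{eq:jumptrace}.
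\end{proof}

We end this section with two examples that show the limits of the results.

\begin{remark}\label{rem:heat}
Theorem \ref{thm:rep} fails for Brownian motion. The function $\one_{\{x>0\}}$ solves the heat equation in $O=\R\setminus\{0\}$. By reflection, any function $W(t,x)=\E\Psi(Y_\tau)$ with $\Psi$ bounded satisfies $W(t,x)-W(t,-x)\to0$ as $x\downarrow0$. So no payoff represents this solution.
\end{remark}

\begin{remark}
In Corollary \ref{cor:cauchy} the limit is needed at every point, and almost every point is not enough. Take $d=1$, $\Gamma=0$ and $\A^u=\partial_t-u(-\Delta)^{\alpha/2}$ with $u\in\{1,2\}$. Let $N_k=2^{k^2}$ and $s_k=T-N_k^{-\alpha}$. For large $k$, use $u=1$ on $(s_k,s_{k+1}]$ if $\cos(N_kX_{s_k})\ge0$, and $u=2$ otherwise. Given $\F_{s_{k-1}}$, the variable $N_kX_{s_k}$ is asymptotically uniform modulo $2\pi$. Hence
\[
\E\big(\cos(N_kX_{s_{k+1}})\,\big|\,\F_{s_{k-1}}\big)\to(e^{-1}-e^{-2})/\pi>0 .
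\]
By the Borel--Cantelli lemma, $N_k(X_T-X_{s_{k+1}})\to0$ almost surely. The martingale law of large numbers then shows that the Ces\`aro means of $\cos(N_kX_T)$ have a positive limit. Those of $\cos(N_kx)$ tend to zero for almost every $x$. Therefore $X_T$ lies in some compact null set $F$ with positive probability. The value for the payoff $-\one_F$ is a nonzero bounded solution, and it tends to zero as $t\uparrow T$ at every $x\notin F$.
\end{remark}

\section{Density of Sets Avoided by the State Process}\label{sec:dens}

In this section the controls are arbitrary. We use only the boundedness of $b$ and Assumption \ref{ass}(ii), and no regularity in $p$. For a Borel set $E\subset\R^{1+d}$ and $0<\delta<1/2$, let
\[
E^\delta=\Big\{p:\ \limsup_{r\to0}\frac{|E\cap C_r(p)|}{|C_r(p)|}>2\delta\Big\}.
\]

\begin{lemma}\label{lem:max}
Let $\sigma\le\zeta\le T$ be stopping times such that $Y_s\notin E$ and $|X_s-X_\sigma|<1/4$ for $\sigma\le s<\zeta$. Then
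\[
\PP\big(\sigma<\zeta,\ Y_{\zeta-}\in E^\delta\big)\le C_\delta\,\PP\big(\sigma<\zeta,\ X_\zeta\ne X_{\zeta-},\ Y_\zeta\in E\big),
\]
where $C_\delta$ depends only on $\delta,d,\alpha,\lambda,\Lambda$ and $\|b\|_\infty$.
\end{lemma}

\begin{proof}
\emph{Step 1: a covering that respects the order of time.} Fix $0<\rho<1/4$. For $p=(t,x)$ let
\[
C'_r(p)=(t-r^\alpha,\,t-\delta r^\alpha)\times B_r(x).
\]
For each $p\in E^\delta$ choose $r<\rho$ with $|E\cap C'_r(p)|>\delta|C_r(p)|$. Apply the $5r$-covering lemma to the metric balls $S_{\kappa r}(p)$, where $\kappa=\delta^{1/\alpha}5^{-2/\alpha}$. We obtain countably many points $p_i=(t_i,x_i)$ and radii $r_i<\rho$ such that the sets $S_{\kappa r_i}(p_i)$ are disjoint and the sets
\[
S_i=(t_i-\delta r_i^\alpha,\,t_i+\delta r_i^\alpha)\times B_{r_i}(x_i)
\]
cover $E^\delta$. The cylinder $C'_i=C'_{r_i}(p_i)$ lies entirely in the past of $S_i$.

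The cylinders $C_i'$ may overlap heavily, so we pass to subsets. Put $n_i=\sum_{j:\,r_j\le r_i}\one_{C'_j}$. If $r_j\le r_i$ and $C'_j$ meets $C'_i$, then $S_{\kappa r_j}(p_j)\subset S_{Cr_i}(p_i)$. Since these small balls are disjoint,
\[
\int_{C'_i}n_i\le C_\delta|C_{r_i}(p_i)| .
\]
By Chebyshev's inequality there is an integer $N_\delta$ such that the sets $E_i=E\cap C'_i\cap\{n_i\le N_\delta\}$ satisfy
\begin{equation}\label{eq:sparse}
|E_i|\ge\frac\delta2|C_{r_i}(p_i)|,\qquad\sum_i\one_{E_i}\le N_\delta\one_E .
\end{equation}
For the second inequality, suppose that a point lies in $N_\delta+1$ of the sets $E_i$. The index with the largest radius among these then has $n_i>N_\delta$ at that point, a contradiction.

\emph{Step 2: one cylinder.} Fix $i$ and write $r=r_i$. Let
\[
f(x)=\big(1+|x-x_i|^2/r^2\big)^{-(d+\alpha)/2},\qquad A_i=\{\sigma<t_i-r^\alpha,\ Y_{\zeta-}\in S_i\}.
\]
We first check that $\A^{uv}f\le Cr^{-\alpha}f$. Put $\ell=r+|x-x_i|$. For $|y|\le\ell/2$, the second differences of $f$ at $x$ are at most $Cf(x)|y|^2/\ell^2$. The larger jumps contribute at most $C\ell^{-d-\alpha}\|f\|_{L^1}\le Cr^{-\alpha}f(x)$. The drift contributes at most $Cr^{-1}f(x)$, and it is present only when $\alpha\ge1$.

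It follows that $e^{-Cr^{-\alpha}s}f(X_s)$ is a nonnegative supermartingale. Suppose that $\PP(A_i)>0$ and let $s\in(t_i-r^\alpha,t_i-\delta r^\alpha)$. The event $A_i$ is contained in
\[
G_s=\{\sigma<s<\zeta,\ |X_s-x_i|<3/4\}\in\F_s .
\]
On $A_i$, the process $f(X)$ exceeds $2^{-(d+\alpha)/2}$ within time $2r^\alpha$ after $s$. The maximal inequality therefore gives
\begin{equation}\label{eq:maxineq}
\PP(A_i)\le C\,\E\big(f(X_s)\one_{G_s}\big).
\end{equation}

On $G_s$, a jump from $X_s$ to a point $y\in B_r(x_i)$ has length less than one. Hence
\[
K(Y_s,u_s,v_s,y-X_s)\ge\lambda(r+|X_s-x_i|)^{-d-\alpha}\ge c\,r^{-d-\alpha}f(X_s).
\]
Let $\mathcal N_i$ be the number of jumps during $(\sigma,\zeta]$ that land in $E_i$. Combining \eqref{eq:comp}, \eqref{eq:maxineq} and \eqref{eq:sparse}, we get
\[
\E\,\mathcal N_i\ge c\,r^{-d-\alpha}\iint_{E_i}\E\big(f(X_s)\one_{G_s}\big)\,dy\,ds\ge c\,r^{-d-\alpha}|E_i|\,\PP(A_i)\ge c\,\delta\,\PP(A_i).
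\]

\emph{Step 3: summation.} A jump during $(\sigma,\zeta]$ can land in $E$ only at time $\zeta$. So \eqref{eq:sparse} gives
\[
\sum_i\PP(A_i)\le C_\delta\,\PP\big(\sigma<\zeta,\ X_\zeta\ne X_{\zeta-},\ Y_\zeta\in E\big).
\]
The events $A_i$ cover $\{\zeta-\sigma>2\rho^\alpha,\ Y_{\zeta-}\in E^\delta\}$. Let $\rho\to0$.
\end{proof}

\begin{theorem}\label{thm:dens}
Let $\tau_n$ be stopping times increasing to $\tau\le T$, and let $E\subset\R^{1+d}$ be Borel. Almost surely on $\Omega_c=\{\tau_n<\tau\text{ for all }n\}$, the following holds: if $Y_s\notin E$ for all $s<\tau$ sufficiently close to $\tau$, then $E$ has backward density zero at $Y_\tau$.
\end{theorem}

\begin{proof}
By quasi-left-continuity, $Y_\tau=Y_{\tau-}$ almost surely on $\Omega_c$. It suffices to show that, for every $l$ and $\delta$, the event
\[
A=\Omega_c\cap\big\{Y_s\notin E\text{ and }|X_s-X_{\tau_l}|<1/8\text{ for }\tau_l\le s<\tau\big\}\cap\{Y_{\tau-}\in E^\delta\}
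\]
is null. This event belongs to $\bigvee_n\F_{\tau_n}$, so there are $G_n\in\F_{\tau_n}$ with $\PP(A\triangle G_n)\to0$.

For $n\ge l$ put $\sigma=\tau_n$. Put $\zeta=\sigma$ off $G_n$, and on $G_n$ put
\[
\zeta=\tau\wedge\inf\{s\ge\sigma:\ Y_s\in E\text{ or }|X_s-X_\sigma|\ge1/4\}.
\]
This is a stopping time by the d\'ebut theorem. On $A\cap G_n$ we have $\sigma<\zeta=\tau$ and $Y_{\zeta-}\in E^\delta$, and almost surely there is no jump at $\zeta$. Lemma \ref{lem:max} now gives
\[
\PP(A\cap G_n)\le C_\delta\,\PP(G_n\setminus A).
\]
Letting $n\to\infty$ yields $\PP(A)=0$.
\end{proof}

\end{document}
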